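\documentclass[11pt,leqno]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Op}{\mathfrak{L}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Ebar}{\overline{\mathcal{E}}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\veps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ds}{\partial_{\sigma_i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\step}[1]{\smallskip\noindent\textsc{#1}}

\title{\bf An elementary proof of well-posedness for local and nonlocal
problems of porous medium type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short, self-contained proof of the theorem of del Teso, Endal and
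Jakobsen on existence, uniqueness and a priori estimates for bounded
distributional solutions of
\[
\partial_tu-\Op[\varphi(u)]=g\qquad\text{in}\quad\R^N\times(0,T).
\]
Here $\Op$ is any symmetric L\'evy operator and $\varphi$ is any continuous
nondecreasing function. We show that Ole\u{\i}nik's classical uniqueness
argument needs no assumption of finite energy. A Green formula, proved by one
truncation, replaces the resolvent theory and the Liouville theorem of the
earlier proof. Existence and all the estimates come from one sequence of
ordinary differential equations.

\medskip
\noindent\textbf{R\'esum\'e.}
Nous donnons une preuve courte et autonome du th\'eor\`eme de del Teso, Endal
et Jakobsen sur les \'equations locales et non locales de type milieux poreux.
L'unicit\'e repose sur une formule de Green, et l'existence sur le
th\'eor\`eme de Cauchy--Lipschitz.
\end{abstract}

\noindent\emph{Keywords:} distributional solutions, uniqueness, Green formula,
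L\'evy operators, porous medium equation.
\quad\emph{MSC:} 35K55, 35K65, 35A02, 35R11.

\bigskip
\noindent\textbf{Version fran\c{c}aise abr\'eg\'ee}

\smallskip
Si deux solutions born\'ees $u$ et $v$ ont une diff\'erence int\'egrable, les
r\'egularis\'ees de $\varphi(u)-\varphi(v)$ tendent vers z\'ero \`a l'infini.
Une troncature justifie alors l'int\'egration par parties
(Th\'eor\`eme~\ref{thm:green}), et l'argument d'Ole\u{\i}nik donne
l'unicit\'e. Pour l'existence, on approche \`a la fois $\Op$ par des
op\'erateurs born\'es et $\varphi$ par des fonctions lipschitziennes. Les
estimations r\'esultent de la r\`egle de d\'erivation des fonctions
compos\'ees.

\section{Introduction}

This note concerns the problem
\begin{align}
\partial_tu-\Op[\varphi(u)]&=g&&\text{in}\quad Q_T:=\R^N\times(0,T),
\label{eq:main}\\
u(\cdot,0)&=u_0&&\text{on}\quad\R^N,\label{eq:ic}
\end{align}
and its elliptic counterpart
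\begin{equation}\label{eq:ell}
w-\Op[\varphi(w)]=f\qquad\text{in}\quad\R^N.
\end{equation}
With $\nabla_z\psi:=\psi(\cdot+z)-\psi$ and
$\Delta_z\psi:=\nabla_z\psi+\nabla_{-z}\psi$, the operator is
\begin{equation}\label{eq:op}
\Op[\psi]=\Op^{\sigma,\mu}[\psi]
:=\sum_{i=1}^P\ds^2\psi+\frac12\int_{|z|>0}\Delta_z\psi\dd\mu(z),
\qquad\ds:=\sigma_i\cdot D.
\end{equation}
The matrix $\sigma=(\sigma_1,\dots,\sigma_P)\in\R^{N\times P}$ is arbitrary
and $\mu$ is a symmetric L\'evy measure. By this symmetry, the last term
equals the usual compensated L\'evy integral. Both $\Op$ and $\varphi$ may be
as degenerate as one likes.

Del Teso, Endal and Jakobsen \cite[Theorem 2.3]{Note} state that
\eqref{eq:main}--\eqref{eq:ic} is well-posed in $L^1\cap L^\infty$, with seven
further properties. Their uniqueness proof builds on \cite{Adv} and follows
the method of Brezis and Crandall \cite{BC}. It constructs
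$(\veps I-\Op)^{-1}$ in three function spaces, shows by compactness and a
Liouville theorem that $\veps(\veps I-\Op)^{-1}\to0$, and concludes with the
square root of $-\Op$. Existence is proved in \cite{Num} through numerical
schemes and a theory for \eqref{eq:ell}, and the energy estimates are adapted
from \cite{En}. The resolvent method is still used for distributional
solutions, see e.g.\ \cite{BLR}. A different approach \cite{GMP}, by extension
and duality, needs no integrability, but it treats the fractional Laplacian
with locally Lipschitz $\varphi$.

Much easier is the argument of Ole\u{\i}nik, Kalashnikov and Chzhou
\cite{OKC}, which tests the equation for $u-v$ with a time integral of
$\varphi(u)-\varphi(v)$. Its nonlocal versions \cite{PQR,En,Chang} assume that
$\varphi(u)$ lies in a suitable energy space. For this reason it was set aside
in the introduction of \cite{Adv}, and in \cite{En} it gives uniqueness only
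in a subclass of the existence class.

We show that it gives the full result. If $u-v$ is integrable, then
mollifications of $\varphi(u)-\varphi(v)$ tend to zero at infinity. Cutting
off their \emph{small values} therefore produces compact support. Unlike a
cutoff in $x$, this leaves no error term that calls for a rate of decay. The
Green formula so obtained is all that Ole\u{\i}nik's argument needs. For
existence we keep time continuous and regularize $\Op$ and $\varphi$ together,
so that Picard iteration replaces the elliptic theory. No resolvent, Liouville
theorem or Fourier transform is used. Beyond basic real analysis, we quote only
the Picard--Lindel\"of, Kolmogorov--Riesz and Arzel\`a--Ascoli theorems.

The separate ingredients are not new. Truncation is classical for elliptic
equations with $L^1$ data \cite{BBC} and for Dirichlet forms
\cite[Section 1.4]{FOT}; see \cite{HKLMS} for Green formulas in the latter
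setting. Inequality \eqref{eq:small} is a form of the observation in \cite{BC}
that $\{|\varphi(u)-\varphi(v)|>\veps\}$ has finite measure. Fixed point
constructions for integrable kernels appear e.g.\ in \cite{BCQ}. The operators
\eqref{eq:Ln} are those of \cite{Note}, and the compactness, lower
semicontinuity and cutoff arguments of Section~\ref{sec:ex} follow the pattern
of \cite{Adv,En,Num}. What appears to be new is the uniqueness proof in
Section~\ref{sec:un}.

\section{Main results}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^N)$,
$(w,f):=\int_{\R^N}wf\dd x$, and $u(t):=u(\cdot,t)$. The hypotheses are those
of \cite{Note}:
\begin{align}
&\varphi\in C(\R)\text{ is nondecreasing;}
\tag{$\mathrm{A}_\varphi$}\label{Aphi}\\
&g\text{ is measurable and }
\textstyle\int_0^T\big(\|g(t)\|_1+\|g(t)\|_\infty\big)\dd t<\infty;
\tag{$\mathrm{A}_g$}\label{Ag}\\
&u_0\in L^1(\R^N)\cap L^\infty(\R^N);
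\tag{$\mathrm{A}_{u_0}$}\label{Au}\\
&\mu\ge0\text{ is a symmetric Radon measure on }\R^N\setminus\{0\}
\text{ and }\textstyle\int\min\{|z|^2,1\}\dd\mu<\infty.
\tag{$\mathrm{A}_\mu$}\label{Amu}
\end{align}

\begin{definition}
A \emph{distributional solution} of \eqref{eq:main}--\eqref{eq:ic} is a
function $u\in L^\infty(Q_T)$ such that
\[
\iint_{Q_T}\big(u\,\partial_t\psi+\varphi(u)\Op[\psi]+g\psi\big)\dd x\dd t=0
\qquad\text{for all }\psi\in C_c^\infty(Q_T),
\]
and $\operatorname*{ess\,lim}_{t\to0^+}(u(t),\psi(t))=(u_0,\psi(0))$ for all
$\psi\in C_c^\infty(\R^N\times[0,T))$. A distributional solution of
\eqref{eq:ell} is a function $w\in L^\infty(\R^N)$ such that
$(w-f,\psi)=(\varphi(w),\Op[\psi])$ for all $\psi\in C_c^\infty(\R^N)$.
\end{definition}

These integrals converge. Indeed, Taylor's formula
\begin{equation}\label{eq:taylor}
\Delta_z\psi(x)=\int_{-1}^1(1-|\theta|)\,(z\cdot D)^2\psi(x+\theta z)\dd\theta
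\end{equation}
gives, for $p\in\{1,\infty\}$ and with $|\sigma|^2:=\sum_i|\sigma_i|^2$,
\begin{equation}\label{eq:bound}
\|\Op[\psi]\|_p\le|\sigma|^2\|D^2\psi\|_p
+\int_{|z|>0}\min\big\{|z|^2\|D^2\psi\|_p,\,2\|\psi\|_p\big\}\dd\mu(z).
\end{equation}

\begin{remark}
(a) The bilinear form of $\Op$ and its energy are
\[
\E[w,f]:=\sum_{i=1}^P(\ds w,\ds f)
+\frac12\int_{|z|>0}(\nabla_zw,\nabla_zf)\dd\mu(z),
\qquad\Ebar[w]:=\E[w,w].
\]
For $w\in L^\infty(\R^N)$ the derivatives are distributional, and
$\Ebar[w]=\infty$ if one of them is not in $L^2$.

(b) If one of $w,f$ is integrable and the other is bounded, a change of
variables gives
\begin{equation}\label{eq:sbp}
-(w,\Delta_zf)=(\nabla_zw,\nabla_zf).
\end{equation}
\end{remark}

\begin{theorem}[Well-posedness]\label{thm:main}
Let \eqref{Aphi}, \eqref{Ag}, \eqref{Au} and \eqref{Amu} hold.

\noindent{\rm(a)} Problem \eqref{eq:main}--\eqref{eq:ic} has exactly one
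distributional solution $u\in L^1(Q_T)\cap L^\infty(Q_T)$, and it belongs to
$C([0,T];L^1_{\mathrm{loc}}(\R^N))$.

\noindent{\rm(b)} Let $v$ be the solution for data $v_0,h$ that satisfy the
same hypotheses. For all $t\in[0,T]$:
\begin{enumerate}[{\rm(i)}]
\item {\rm($L^1$ contraction)}
$\|(u(t)-v(t))^+\|_1\le\|(u_0-v_0)^+\|_1
+\int_0^t\|(g(\tau)-h(\tau))^+\|_1\dd\tau$.
\item {\rm(Comparison)} $u_0\le v_0$ and $g\le h$ a.e.\ imply $u\le v$ a.e.
\item {\rm($L^p$ estimate 1)}
$\|u(t)\|_p\le\|u_0\|_p+\int_0^t\|g(\tau)\|_p\dd\tau$ for $1\le p\le\infty$.
\item {\rm($L^p$ estimate 2)}
$\|u(t)\|_p^p\le\|u_0\|_p^p+p\int_0^t(|u|^{p-2}u,g)\dd\tau$ for $1<p<\infty$.
\item {\rm(Energy estimate)} With the normalization $\varphi(0)=0$ and
$\Phi(r):=\int_0^r\varphi$,
\[
\int_{\R^N}\Phi(u(t))\dd x+\int_0^t\Ebar[\varphi(u(\tau))]\dd\tau
\le\int_{\R^N}\Phi(u_0)\dd x+\int_0^t(\varphi(u),g)\dd\tau.
\]
\item {\rm(Time regularity)} For $0\le s\le t$ and compact $K\subset\R^N$,
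\[
\|u(t)-u(s)\|_{L^1(K)}\le2\lambda\big(|t-s|^{\frac13}\big)
+C\big(|t-s|^{\frac13}+|t-s|\big)+|K|\int_s^t\|g(\tau)\|_\infty\dd\tau.
\]
Here $\lambda(\delta):=\max_{|z|\le\delta}
\big(\|\nabla_zu_0\|_1+\|\nabla_zg\|_{L^1(Q_T)}\big)$, and $C$ depends only on
$\Op$, $K$, $\varphi$ and
$M:=\|u_0\|_\infty+\int_0^T\|g(\tau)\|_\infty\dd\tau$.
\item {\rm(Conservation of mass)} If $|\varphi(r)|\le L|r|$ for some $L$ and
all $r$ near $0$, then
\[
\int_{\R^N}u(t)\dd x=\int_{\R^N}u_0\dd x+\int_0^t\int_{\R^N}g\dd x\dd\tau.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
This is \cite[Theorem 2.3]{Note} with two necessary corrections. The statement
there omits the normalization in (v), which does not change the equation. It
also omits the dependence of $\lambda$ and $C$ on $g$ in (vi); the two
versions of (vi) agree when $g=0$. Read literally, the uncorrected items are
false, as Remark~\ref{rem:counter} shows. Both the normalization and the
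dependence on $g$ appear in the later paper \cite{Num} by the same authors.
\end{remark}

\section{Uniqueness of distributional solutions}\label{sec:un}

The first two results below are \cite[Theorems 3.1 and 3.2]{Note}, where the
data need not be integrable. We deduce both from the third.

\begin{theorem}[Uniqueness 1]\label{thm:u1}
Let \eqref{Aphi} and \eqref{Amu} hold, $u_0\in L^\infty(\R^N)$ and
$g\in L^1_{\mathrm{loc}}(Q_T)$. Two distributional solutions $u,v$ of
\eqref{eq:main}--\eqref{eq:ic} with $u-v\in L^1(Q_T)$ coincide a.e. In
particular, at most one solution satisfies $u-u_0\in L^1(Q_T)$.
\end{theorem}

\begin{theorem}[Uniqueness 2]\label{thm:u2}
Let \eqref{Aphi} and \eqref{Amu} hold and $f\in L^\infty(\R^N)$. At most one
distributional solution $w$ of \eqref{eq:ell} satisfies $w-f\in L^1(\R^N)$.
\end{theorem}

Let $C_0$ denote the continuous functions that tend to zero at infinity, and
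set
\[
\G:=\big\{f\in C_b^2(\R^N)\cap C_0(\R^N):\ \Op[f]\in L^1(\R^N)\big\}.
\]

\begin{theorem}[Green formula]\label{thm:green}
Let \eqref{Amu} hold. All $w,f\in\G$ have finite energy and satisfy
$-(w,\Op[f])=\E[w,f]$. In particular,
\[
(w,\Op[f])=(f,\Op[w])\qquad\text{and}\qquad(f,\Op[f])\le0.
\]
\end{theorem}

\begin{proof}
For $\veps>0$ let $w_\veps:=(|w|-\veps)^+\operatorname{sign}w$. This function
is Lipschitz, and it has compact support because $w\in C_0$. Hence
$\|\nabla_zw_\veps\|_1\|\nabla_zf\|_\infty\le C_\veps\min\{|z|^2,1\}$.
Integration by parts, Fubini's theorem and \eqref{eq:sbp} give
\[
-(w_\veps,\Op[f])=\sum_{i=1}^P\int_{\R^N}\one_{|w|>\veps}\,\ds w\,\ds f\dd x
+\frac12\int_{|z|>0}\int_{\R^N}\nabla_zw_\veps\,\nabla_zf\dd x\dd\mu(z).
\]
Let $\veps\to0$. The left side tends to $-(w,\Op[f])$, since
$|w_\veps-w|\le\veps$ and $\Op[f]\in L^1$. The integrands on the right
converge a.e.\ to those of $\E[w,f]$, since $Dw=0$ a.e.\ on $\{w=0\}$.

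When $w=f$ the integrands are nonnegative, because $w_\veps$ is a
nondecreasing function of $w$. By Fatou's lemma, every element of $\G$
therefore has finite energy. For general $w,f\in\G$ we have
$|\nabla_zw_\veps|\le|\nabla_zw|$, so the Cauchy--Schwarz inequality and
dominated convergence show that the right side tends to $\E[w,f]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:u1}]
Set $U:=u-v$ and $Z:=\varphi(u)-\varphi(v)$ in $Q_T$, and extend both by zero
to $\R^{N+1}$. Then $U\in L^1$, $Z\in L^\infty$ and $ZU\ge0$. On bounded
intervals $\varphi$ is bounded and uniformly continuous, so for each $\veps>0$
there is $C_\veps$ with
\begin{equation}\label{eq:small}
|Z|\le\veps+C_\veps|U|.
\end{equation}

\step{Step 1: Mollification.}
For $\psi\in C_c^\infty(\R^N\times(-\infty,T))$ we have
\begin{equation}\label{eq:diff}
\iint\big(U\partial_t\psi+Z\,\Op[\psi]\big)\dd x\dd t=0.
\end{equation}
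To see this, test both equations with $\eta(kt)\psi$, where $\eta$ is smooth,
vanishes on $(-\infty,1]$ and equals $1$ on $[2,\infty)$. Subtract, and let
$k\to\infty$. The extra term $\int k\eta'(kt)(U(t),\psi(t))\dd t$ tends to
zero by the initial condition.

Let $\rho_\delta:=\delta^{-N-1}\rho(\cdot/\delta)$, where
$0\le\rho\in C_c^\infty(\R^N\times(0,1))$ has integral one. Put
$U_\delta:=U*\rho_\delta$ and $Z_\delta:=Z*\rho_\delta$. These functions are
smooth with bounded derivatives. The norms $\|U_\delta(t)\|_1$ and
$\|\partial_tU_\delta(t)\|_1$ are bounded in $t$, and $U_\delta(0)=0$. Take
$\psi=\rho_\delta(x-\cdot,t-\cdot)$ in \eqref{eq:diff}, and then integrate in
time. Since $\Op$ commutes with reflection and with convolution, we get for
$0\le t\le T$
\begin{equation}\label{eq:moll}
\Op[Z_\delta]=\partial_tU_\delta,\qquad\Op[W_\delta]=U_\delta,
\qquad\text{where}\quad W_\delta(t):=\int_0^tZ_\delta(\tau)\dd\tau.
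\end{equation}
By \eqref{eq:small}, $|Z_\delta|\le\veps+C_\veps|U|*\rho_\delta$ for all
$\veps>0$, and $|U|*\rho_\delta\in C_0(\R^{N+1})$ because $U\in L^1$. Thus
$Z_\delta\in C_0(\R^{N+1})$. Together with \eqref{eq:moll}, this shows that
$Z_\delta(t),W_\delta(t)\in\G$ for all $t\in[0,T]$.

\step{Step 2: Ole\u{\i}nik's argument.}
By Theorem~\ref{thm:green} and \eqref{eq:moll},
\[
(W_\delta,\partial_tU_\delta)=(W_\delta,\Op[Z_\delta])
=(Z_\delta,\Op[W_\delta])=(Z_\delta,U_\delta).
\]
Integrating
$\partial_t(W_\delta U_\delta)=Z_\delta U_\delta+W_\delta\,\partial_tU_\delta$
over $Q_T$ therefore yields
\[
2\iint_{Q_T}Z_\delta U_\delta\dd x\dd t=(W_\delta(T),U_\delta(T))
=(W_\delta(T),\Op[W_\delta(T)])\le0.
\]
As $\delta\to0$, $U_\delta\to U$ in $L^1$, and $Z_\delta\to Z$ boundedly and
a.e. Hence $\iint ZU\le0$, and so $ZU=0$ a.e. Since $Z$ vanishes wherever $U$
does, $Z=0$ a.e. Then $U_\delta=\Op[W_\delta]=0$ in $Q_T$ for every $\delta$,
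and $U=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:u2}]
For two such solutions $w,\hat w$, the functions $U:=w-\hat w\in L^1$ and
$Z:=\varphi(w)-\varphi(\hat w)$ satisfy \eqref{eq:small}. Their mollifications
in $\R^N$ satisfy $\Op[Z_\delta]=U_\delta$ and $Z_\delta\in\G$, so
$(Z_\delta,U_\delta)\le0$ by Theorem~\ref{thm:green}. Letting $\delta\to0$
gives $Z=0$ as above, and then $U=0$.
\end{proof}

\begin{remark}
The Liouville theorem \cite[Theorem 3.3]{Note}, which we did not need, also
follows. If $v\in C_0(\R^N)$ and $\Op[v]=0$ in distributions, each
mollification of $v$ lies in $\G$ and has zero energy. Unless $\sigma$ and
$\mu$ both vanish, it is then invariant under a nonzero translation, and hence
is zero.
\end{remark}

\section{Proof of Theorem \ref{thm:main}}\label{sec:ex}

Uniqueness follows from Theorem~\ref{thm:u1}. Since
$\int_{\R^N}\Op[\psi]\dd x=0$ for test functions, we may subtract a constant
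from $\varphi$ and assume $\varphi(0)=0$.

\subsection{Existence and a priori estimates via ordinary differential
equations}

\step{Step 1: The approximate problem.}
For $n\ge1$ define a finite symmetric measure and its operator by
\begin{equation}\label{eq:Ln}
\nu_n:=n^2\sum_{i=1}^P\big(\delta_{\sigma_i/n}+\delta_{-\sigma_i/n}\big)
+\one_{|z|>1/n}\,\mu,\qquad
\Op_n[w]:=\int\nabla_zw\dd\nu_n=\frac12\int\Delta_zw\dd\nu_n.
\end{equation}
The operator $\Op_n$ is bounded on $X:=L^1(\R^N)\cap L^\infty(\R^N)$. By
\eqref{eq:taylor} it obeys \eqref{eq:bound} with the same right side, and
$\Op_n[\psi]\to\Op[\psi]$ in $L^1$ for $\psi\in C_c^\infty(\R^N)$.

Let $\varphi_n$ be the piecewise affine interpolant of $\varphi$ at the points
of $\frac1n\mathbb{Z}\cap[-n,n]$, continued by constants outside $[-n,n]$. It
is Lipschitz and nondecreasing, $\varphi_n(0)=0$, and $\varphi_n\to\varphi$
locally uniformly.

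The map $w\mapsto\Op_n[\varphi_n(w)]$ is globally Lipschitz on $X$, and
$t\mapsto u_0+\int_0^tg\dd\tau$ is continuous with values in $X$. Picard
iteration thus gives a unique $u_n\in C([0,T];X)$ with
\begin{equation}\label{eq:ode}
u_n(t)=u_0+\int_0^t\big(\Op_n[\varphi_n(u_n)]+g\big)\dd\tau.
\end{equation}
The integrand lies in $L^1(Q_T)$. So $u_n(x,\cdot)$ is absolutely continuous
for a.e.\ $x$, and the chain rule in $t$ applies.

\step{Step 2: $L^1$ contraction.}
Let $v_n$ solve \eqref{eq:ode} with data $v_0,h$. Put
$\theta:=\one_{u_n>v_n}$ and $Z:=\varphi_n(u_n)-\varphi_n(v_n)$. Then
$\theta Z=Z^+$, so $\theta\,\nabla_zZ\le\nabla_z(Z^+)$, and the last function
has integral zero in $x$. Hence $(\theta,\Op_n[Z])\le0$. Integrating
\[
\partial_t(u_n-v_n)^+=\theta\,\Op_n[Z]+\theta\,(g-h)
\]
proves (i) for $u_n,v_n$. Since \eqref{eq:ode} is translation invariant, it
follows that
\begin{equation}\label{eq:transl}
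\|\nabla_zu_n(t)\|_1\le\lambda(|z|).
\end{equation}

\step{Step 3: $L^p$ estimates.}
Let $B\in C^1(\R)$ be convex with $B(0)=0$. The chain rule and \eqref{eq:sbp}
give
\begin{equation}\label{eq:B}
\begin{split}
\int_{\R^N}B(u_n(t))\dd x
&+\frac12\int_0^t\!\int\big(\nabla_zB'(u_n),\nabla_z\varphi_n(u_n)\big)
\dd\nu_n(z)\dd\tau\\
&=\int_{\R^N}B(u_0)\dd x+\int_0^t(B'(u_n),g)\dd\tau.
\end{split}
\end{equation}
The second term is nonnegative, as $B'$ and $\varphi_n$ are nondecreasing. The
choice $B(r)=|r|^p$, $1<p<\infty$, proves (iv) for $u_n$. By H\"older's
inequality, for $\veps>0$,
\[
\|u_n(t)\|_p^p\le Y(t):=\veps+\|u_0\|_p^p
+p\int_0^t\|u_n\|_p^{p-1}\|g\|_p\dd\tau.
\]
Thus $(Y^{1/p})'\le\|g\|_p$ a.e. Integrating and letting $\veps\to0$ proves
(iii) for $u_n$ when $1<p<\infty$. The endpoint cases follow on letting
$p\to1$ and $p\to\infty$, because $\|g\|_p\le\|g\|_1+\|g\|_\infty$. In
particular,
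\[
|u_n|\le M\qquad\text{and}\qquad
|\varphi_n(u_n)|\le m:=\max_{|r|\le M+1}|\varphi(r)|.
\]

\step{Step 4: Time regularity.}
Let $\omega_\delta$ be a standard mollifier on $\R^N$, supported in
$\{|x|\le\delta\}$. By \eqref{eq:transl},
$\|u_n(t)-u_n(t)*\omega_\delta\|_1\le\lambda(\delta)$. By \eqref{eq:ode},
\[
(u_n(t)-u_n(s))*\omega_\delta
=\int_s^t\big(\varphi_n(u_n)*\Op_n[\omega_\delta]+g*\omega_\delta\big)\dd\tau,
\]
and \eqref{eq:bound} gives $\|\Op_n[\omega_\delta]\|_1\le c(1+\delta^{-2})$
with $c=c(N,\sigma,\mu)$. Therefore
\[
\|u_n(t)-u_n(s)\|_{L^1(K)}\le2\lambda(\delta)+cm|K|(1+\delta^{-2})|t-s|
+|K|\int_s^t\|g\|_\infty\dd\tau.
\]
The choice $\delta=|t-s|^{1/3}$ proves (vi) for $u_n$, with $C=cm|K|$.

\step{Step 5: Passage to the limit.}
Translations are continuous in $L^1$, so $\lambda(\delta)\to0$ as
$\delta\to0$. By \eqref{eq:transl}, the bound $|u_n|\le M$ and the
Kolmogorov--Riesz theorem, the functions $u_n(t)$ lie in a compact subset of
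$L^1(K)$ for each compact $K$. By Step 4 they are equicontinuous in $t$. The
Arzel\`a--Ascoli theorem and a diagonal argument give a subsequence with
\[
u_n\to u\qquad\text{in }C([0,T];L^1_{\mathrm{loc}}(\R^N))
\text{ and a.e.\ in }Q_T.
\]
Then $\varphi_n(u_n)\to\varphi(u)$ boundedly and a.e. For
$\psi\in C_c^\infty(\R^N\times[0,T])$, we integrate $\partial_t(u_n\psi)$,
move $\Op_n$ onto $\psi$ by \eqref{eq:sbp}, and let $n\to\infty$. The result
is
\begin{equation}\label{eq:weak}
(u(t),\psi(t))=(u_0,\psi(0))+\int_0^t\int_{\R^N}
\big(u\,\partial_t\psi+\varphi(u)\Op[\psi]+g\psi\big)\dd x\dd\tau
\end{equation}
for all $t\in[0,T]$. So $u$ is a distributional solution.

Estimate (vi) passes to the limit directly. For fixed $t$, take a further
subsequence with $u_n(t)\to u(t)$ a.e. Then (iii) and (iv) follow from Fatou's
lemma on the left sides and dominated convergence on the right side of (iv).
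By (iii), $u\in L^1(Q_T)\cap L^\infty(Q_T)$, which completes the proof of (a).
We can arrange that $v_n$ converges along the same subsequence, and by
uniqueness its limit is $v$. Fatou's lemma then gives (i), and (i) implies
(ii).

\subsection{Energy estimate and conservation of mass}

To prove (v), fix $t$ and a subsequence as above. Put $w_n:=\varphi_n(u_n)$
and $w:=\varphi(u)$, and use \eqref{eq:B} with
$B(r)=\Phi_n(r):=\int_0^r\varphi_n$. We have $\Phi_n\ge0$, $\Phi_n\to\Phi$
locally uniformly, $\Phi_n(u_0)\le m|u_0|$ and $|w_ng|\le m|g|$. So the right
side of \eqref{eq:B} converges to that of (v). The left side equals
\[
\int_{\R^N}\Phi_n(u_n(t))\dd x
+\sum_{i=1}^P\int_0^t\|n\nabla_{\sigma_i/n}w_n\|_2^2\dd\tau
+\frac12\int_{|z|>1/n}\int_0^t\|\nabla_zw_n\|_2^2\dd\tau\dd\mu(z).
\]
In particular, the difference quotients $n\nabla_{\sigma_i/n}w_n$ are bounded
in $L^2(\R^N\times(0,t))$. They converge to $\ds w$ in distributions, since
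$w_n\to w$ boundedly and a.e. Hence $\ds w\in L^2(\R^N\times(0,t))$ and the
convergence is weak in this space. Weak lower semicontinuity for the middle
term and Fatou's lemma for the other two give (v).

Under the hypothesis of (vii), boundedness of $u$ gives
$|\varphi(u)|\le L'|u|$ for some $L'$, so $\varphi(u)\in L^1(Q_T)$. Choose
$\chi\in C_c^\infty(\R^N)$ with $\chi(0)=1$, and take $\psi=\chi(\cdot/R)$ in
\eqref{eq:weak}. By \eqref{eq:bound} and dominated convergence,
$\|\Op[\chi(\cdot/R)]\|_\infty\to0$ as $R\to\infty$. The limit of
\eqref{eq:weak} is therefore (vii), and Theorem~\ref{thm:main} is proved.
\qed

\begin{remark}[The two corrections are necessary]\label{rem:counter}
(a) Estimate (v) can fail if $\varphi(0)\neq0$. Take $N=3$, $\Op=\Delta$,
$g=0$ and $\varphi(r)=r^{1/5}-1$. Since
$\Delta(1+|x|^2)^{-1/2}=-3(1+|x|^2)^{-5/2}$, the function
\[
u(x,t)=\big(1-\tfrac{12}5t\big)^{5/4}(1+|x|^2)^{-5/2}
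\]
is a solution up to $T=\frac5{12}$. At $t=T$ the left side of (v) is
nonnegative, whereas $\Phi(u_0)=\frac56u_0^{6/5}-u_0<0$.

(b) Estimate (vi) fails if $g$ is dropped from $\lambda$, even if $C$ may
depend on $g$. Consider the heat equation with $N=1$, $T=2$, $u_0=0$,
$K=[0,2\pi]$, and $g\in L^1(0,1;X)$ extended by zero. The quantity
\[
\sup_{0<\tau\le1}\tau^{-1/3}\|u(1+\tau)-u(1)\|_{L^1(K)}
\]
would be finite for each $g$. By the uniform boundedness principle it would
then be bounded on bounded sets of $g$. Now take
$g=\veps^{-1}\one_{(1-\veps,1)}(t)f_k(x)$ with $f_k:=\one_K\sin(kx)$,
$k\in\mathbb{N}$. These form a bounded set. As $\veps\to0$, the norm above
tends to $\|e^{\tau\Delta}f_k-f_k\|_{L^1(K)}$, which tends to $4$ as
$k\to\infty$ by the Riemann--Lebesgue lemma. So $4\tau^{-1/3}$ would be
bounded on $(0,1]$, a contradiction.
\end{remark}

\end{document}
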